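\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ol}{\overline}

\title{Modular representations of twisted Brauer monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

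\begin{abstract}
We calculate the dimension of every irreducible representation of the twisted Brauer monoid $\B_n^\tau$ with apex $r\geq1$, over an algebraically closed field of characteristic $p\geq2r+9$. These representations are simple modules for Brauer algebras, and there is no restriction on the parameter of the algebra or on the degree $n$. For parameters in the prime field, the dimension is a weighted number of walks of length $n$ on an explicit finite set of cup diagrams that does not depend on $n$. As applications, we obtain linear recurrences for these dimensions, and the exact order of growth of the irreducible representations of the Brauer monoid $\B_n$ with a given small apex.

{\it Keywords}: Twisted Brauer monoids, Brauer algebras, modular representations, tilting modules, cup diagrams.

MSC: 20M30; 20M20, 20G05, 05E10.
\end{abstract}

\section{Introduction}

The \emph{Brauer algebras} arose in the invariant theory of the classical groups \cite{Br}. Those of degree $n$ are all quotients of the semigroup algebra of the \emph{twisted Brauer monoid} $\B_n^\tau$, whose Green's relations, ideals and generating sets were studied by Dolinka and East \cite{DE}. A principal reason for studying such monoids is that their structure governs the representations of the algebras \cite{Wi}. In particular, the irreducible representations are labelled by partitions \cite{GL}, and their dimensions are ranks of sandwich matrices. Calculating these ranks is much harder than labelling the representations.

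In characteristic $0$, the dimensions follow from the decomposition numbers found by Martin \cite{Ma}; see also \cite{CD,ES}. In characteristic $p$, Shalile \cite{Sh} studied decomposition numbers for $p>n$, and Li and Tange \cite{LT} found them for partitions whose hook lengths are less than $p$. For large $n$, however, even the representation labelled by a small partition depends on decomposition numbers for arbitrarily large partitions. Formulae valid for all $n$ are known for the modules of certain semisimple quotients \cite{An}, and Rasmussen \cite{Ra} treated the related multiplicities of tilting modules in the second cell. In general, the answer can be expressed in terms of $p$-Kazhdan--Lusztig polynomials \cite{DT,RW}, for which no combinatorial rule is known. Khovanov, Sitaraman and Tubbenhauer \cite[Section 5B]{KST} record the dimensions for the Brauer monoid as unknown, and bound them below using Temperley--Lieb modules.

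The purpose of this article is to give an explicit formula, valid for all degrees and all parameters, whenever the largest hook length of the partition is at most $(p-9)/2$. We use the dotted cup diagrams of the characteristic $0$ theory \cite{CD,ES}, and the idea of counting walks on cup diagrams comes from Brundan and Stroppel \cite{BS}. In characteristic $p$ the diagrams acquire a second wall, where they obey blob relations of the kind studied in \cite{Gr,MS}. Our main task is to show that this calculus computes modular multiplicities exactly, however long the walk.

Section \ref{sect:prelim} contains background material, and converts the problem into one about tilting modules. Section \ref{sect:main} has five subsections. We define the walks in Section \ref{sect:diagrams}, and relate them to three quotients of a character ring in Section \ref{sect:characters}. Section \ref{sect:indec} identifies the indecomposable modules we need. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sect:dim}, and applied in Section \ref{sect:app}.

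\section{The twisted Brauer monoid}\label{sect:prelim}

The Brauer monoid $\B_n$ consists of the perfect matchings of $\{1,\ldots,n\}\cup\{1',\ldots,n'\}$, multiplied by concatenation. If $\tau(\alpha,\beta)$ is the number of loops removed in forming $\alpha\beta$, then $\B_n^\tau=\N\times\B_n$ has product
\[
(i,\alpha)\star(j,\beta)=(i+j+\tau(\alpha,\beta),\alpha\beta).
\]
Throughout, $\F$ is an algebraically closed field of characteristic $p=2l+1\geq11$, and representations are finite-dimensional. The central element $(1,1)$ acts on an irreducible representation as a scalar $\delta$, making it a simple module for the Brauer algebra $B_n(\delta)$. The value $\delta=1$ gives the representations of $\B_n$, and $\delta=0$ gives those attached to the regular $\mathcal D$-classes of $\B_n^\tau$.

By \cite{GL}, the simple modules $L_n^\delta(\lam)$ are labelled by the $p$-regular partitions $\lam$ of $r=n,n-2,\ldots$, omitting $r=0$ if $\delta=0<n$. Here $L_n^\delta(\lam)$ is the head of the cell module induced from the Specht module $S^\lam$. Its \emph{apex} $r$ is the least rank of a diagram that does not annihilate it.

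Suppose $\delta\notin\F_p$. The determinant of the sandwich matrix in rank $r$, taken in the regular representation of the symmetric group $\mathcal S_r$, is a monic integer polynomial in $\delta$. Its roots are integers by Wenzl's semisimplicity theorem \cite{We}, so it is non-zero in $\F$. Hence $\dim L_n^\delta(\lam)=\binom nr(n-r-1)!!\dim S^\lam$ whenever $S^\lam$ is simple. From now on we assume that $\delta\in\F_p$.

We index the Weyl characters $\chi(x)$ and indecomposable tilting modules $T(x)$ of a semisimple group by $x=\mu+\rho$, where $\mu$ is the highest weight. The following facts may be found in \cite[Chapters II.6, II.7 and II.E]{Ja}; for (iii), see Proposition E.11 there.

\begin{prop}[see Jantzen \cite{Ja}]\label{prop:known}\leavevmode
\begin{itemize}
\item[(i)] Tilting modules are closed under tensor products and summands. The characters of the $T(x)$ form a $\Z$-basis of the character ring, and $T(x)$ contains the Weyl module indexed by $x$.
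\item[(ii)] The Weyl factors of $T(x)$ are indexed by a single orbit of the affine Weyl group.
\item[(iii)] Translation from a weight in the closure of a facet to a weight in that facet takes indecomposable tilting modules to indecomposable tilting modules.
\item[(iv)] The formal character of a tilting module for $\mathrm{SL}_2$ is non-negative at $e^{\pi i/p}$. \qed
\end{itemize}
\end{prop}

\begin{defn}\label{defn:type}
Write $\lam'$ for the conjugate of $\lam$. We say that $(\delta,\lam)$ has
\begin{itemize}
\item \emph{type C} if $\delta\equiv-2N\pmod p$ for some $N$ with $\lam_1+2\leq N\leq p-3-\lam_1'$, in which case we put $G=\mathrm{Sp}_{2N}$, $\ve=0$ and $x(\lam)_i=\lam_i'+N+1-i$;
\item \emph{type B} if $\delta\equiv2N+1\pmod p$ for some $N$ with $\lam_1'+2\leq N\leq p-2-\lam_1$, in which case we put $G=\mathrm{SO}_{2N+1}$, $\ve=\frac12$ and $x(\lam)_i=\lam_i+N+\frac12-i$.
\end{itemize}
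Here $1\leq i\leq N$. If both apply, then either may be used.
\end{defn}

\begin{lemma}\label{lem:type}
If $p\geq2(\lam_1+\lam_1')+7$, then $(\delta,\lam)$ has type B or C for every $\delta\in\F_p$. This holds for all partitions of $r$ if $p\geq2r+9$.
\end{lemma}

\begin{proof}
If type C fails, then $\delta\equiv-2M$ for some $-\lam_1'-2\leq M\leq\lam_1+1$. Since $l\geq\lam_1+\lam_1'+3$, the number $N=l-M$ meets the conditions for type B. Finally, $\lam_1+\lam_1'\leq r+1$.
\end{proof}

We now fix $(\delta,\lam)$ of type B or C, with $\lam$ a partition of $r$, and write $V$ for the natural $G$-module. The next result is a standard form of Schur--Weyl duality (cf.~\cite{An,DT}).

\begin{prop}\label{prop:SW}
The dimension of $L_n^\delta(\lam)$ is the multiplicity of $T(x(\lam))$ as a summand of $V^{\otimes n}$.
\end{prop}

\begin{proof}
All hook lengths of $\lam$ are less than $p$, so $S^\lam$ is simple and projective. Let $e\in\F\mathcal S_r$ be a corresponding primitive idempotent. In $B_r(\delta)$, write $e=f+f'$ as a sum of orthogonal idempotents, with $f$ primitive and $f'$ in the span of the diagrams of rank less than $r$. In the idempotent completion of the Brauer category, $\dim L_n^\delta(\lam)$ is the rank of the composition pairing
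\[
\operatorname{Hom}(f,n)\times\operatorname{Hom}(n,f)\to\operatorname{End}(f)/\operatorname{rad}=\F.
\]
The functor $n\mapsto V^{\otimes n}$ is surjective on these spaces, by the first fundamental theorem \cite{DP}. (In type B, note that $n+r$ is even and $\mathrm O_{2N+1}=G\times\{\pm1\}$.) So if the image of $f$ is non-zero, then it is indecomposable, and this rank is its multiplicity in $V^{\otimes n}$.

The image of $e$ is the Schur module of $V$ of shape $\lam$ in type B, and of shape $\lam'$ in type C, where permutations act with a sign. Its highest weight does not occur in $V^{\otimes(r-2)}$, and hence does not occur in the image of $f'$. So the image of $f$ is $T(x(\lam))$.
\end{proof}

\section{Irreducible representations}\label{sect:main}

\subsection{Cup diagrams}\label{sect:diagrams}

The \emph{ordinary sites} are $1,\ldots,l$, arranged from left to right. There is also one \emph{extra site}, which is $0$ in type C and $l+1$ in type B.

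\begin{defn}
A \emph{diagram} gives each site a label $0$, $1$ or $2$. Site $0$ cannot have label $2$, and site $l+1$ cannot have label $0$. The labels sum to $N$ in type C, and to $N+1$ in type B. Each site with label $1$ is the end of an \emph{arc}, which is either a \emph{cup} joining it to another such site, or a \emph{ray} going down to infinity. Arcs are drawn below the sites and do not cross.

An outermost cup to the left of all rays may carry a \emph{blob}. The rightmost ray, and any outermost cup to the right of all rays, may carry a \emph{dot}. (If there are no rays, blobbed cups lie to the left of dotted cups.) An arc ending at site $0$ must be a blobbed cup, and a dot on an arc ending at site $l+1$ is always erased.

The \emph{level} of a diagram is the number of cups plus the number of labels $2$. A diagram is \emph{plain} if it has no blobs, and \emph{basic} if it has no cups or dots.
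\end{defn}

Let $p>x_1>\cdots>x_N>0$, with each $x_i\in\ve+\Z$. We define a plain diagram $\Ga(x)$. The label of an ordinary site $i$ is the number of elements of $\{i-\ve,\,p-i+\ve\}$ occurring in $x$. If only the first occurs, mark the site $\dn$, and if only the second occurs, mark it $\up$. Site $0$ has label $0$. Site $l+1$ has label $2$ if $p/2$ occurs in $x$, and otherwise has label $1$ and mark $\dn$.

Now match the marks $\up$ and $\dn$ as opening and closing brackets, and join matched pairs by cups. Join the remaining marks $\up$ in consecutive pairs, starting from the right, by dotted cups. A leftover $\up$ becomes a dotted ray, and each leftover $\dn$ becomes a ray. Every plain diagram arises from a unique $x$ in this way.

Put $\Ga_\lam=\Ga(x(\lam))$ and $\Ga_\emptyset=\Ga(x(\emptyset))$, using the same $N$, and let $b$ be the level of $\Ga_\lam$. By Definition \ref{defn:type}, $\Ga_\lam$ has rays at sites $1$ and $2$. So every diagram of level at most $b$ has at least two rays.

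\begin{defn}\label{defn:moves}
For adjacent sites $i,j$, the \emph{move} $m_{ij}$ acts on a diagram according to the labels at $(i,j)$:
\begin{itemize}
\item for $(1,0)$ or $(2,1)$, it interchanges the contents of the two sites;
\item for $(2,0)$, it replaces them by a cup;
\item for $(1,1)$, it joins the two ends together, leaving labels $(0,2)$.
\end{itemize}
The result is zero in all other cases, and also if the extra site receives a forbidden label. There are two modifications. The move $m_{10}$ finishes by adding a blob to the arc at site $0$. The move $m_{l,l+1}$ begins by replacing the arc at site $l+1$ by the sum of its dotted and undotted versions.

There is one further move, $m_*$. In type C it adds a dot to the arc at site $l$, and gives zero if there is no such arc. In type B it adds a blob to the arc at site $1$, and does nothing if there is no such arc.

The results are simplified as follows.
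\begin{itemize}
\item Two dots on an arc cancel, and two blobs merge with a factor of $2$.
\item A closed loop is removed with a factor of $0$ if it is dotted, and $2$ otherwise.
\item A blobbed ray gives zero.
\item Two joined rays are removed with a factor of $1$ if one is dotted, and $0$ otherwise.
\end{itemize}
A move that adds a blob is a \emph{blob move}. In type B, the move $m_*$ is a \emph{twist} when site $1$ has label~$2$.
\end{defn}

Moves preserve the level, except that joining two rays increases it by $1$. For a word $w$ in the moves, let $w\Ga_\emptyset$ be the result of applying its letters in turn to $\Ga_\emptyset$, discarding any diagram of level greater than $b$. The diagrams in $w\Ga_\emptyset$ differ only in their dots. We write $c(w)$ for the coefficient of $\Ga_\lam$ in $w\Ga_\emptyset$.

We also need to give $w$ a weight. Put $\kappa(w)=0$ if $w$ contains a blob move, and otherwise $\kappa(w)=(-1)^k$, where $k$ is the number of twists. In type B, consider also a marker on $\N$ that starts at $0$, and the involutions
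\[
\pi_L=(0\ 1)(2\ 3)\cdots\qquad\text{and}\qquad\pi_R=(1\ 2)(3\ 4)\cdots.
\]
A twist applies $\pi_L$, a blob move applies $\pi_L$ with probability $\frac12$, and $m_{l,l+1}$ applies $\pi_R$ with probability $\frac12$, all independently. Let $P_k(w)$ be the probability that the marker finishes at $k$. We define
\[
\theta(w)=\begin{cases}P_0(w)&\text{in type B with $b=1$,}\\ \frac12(1+\kappa(w))&\text{otherwise.}\end{cases}
\]
Thus, in type C, a walk has weight $\frac12$ if it ever uses site $0$, and weight $1$ if not.

\subsection{Characters}\label{sect:characters}

Let $R$ be the $\Q$-span of the expressions $e(x)=y^x-y^{-x}$, for $x\in\ve+\Z$. Weyl's formula identifies the rational character ring $K$ of $G$ with $\Lambda^NR$, with $\chi(x)=e(x_1)\wedge\cdots\wedge e(x_N)$. Tensoring with $V$ acts as the derivation $e(x)\mapsto e(x+1)+e(x-1)$, plus the identity in type B. We identify tilting modules with their characters.

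We call the coordinates of $x$ \emph{particles}, and say a particle lies at site $i$ if it belongs to $\pm(i-\ve)+p\Z$. The label of a site is its number of particles, increased by $1$ at site $l+1$. These labels grade $K$, and each $T(x)$ is homogeneous by Proposition \ref{prop:known}(ii). So tensoring with $V$ is a sum of operators $m_{ij}$, which transfer a particle from $i$ to $j$, and an operator $m_*$, which preserves labels. Each takes tilting modules to tilting modules. Writing $X_w$ for the result of applying a word $w$ to the trivial module, we have
\begin{equation}\label{eq:sum}
V^{\otimes n}=\bigoplus_{|w|=n}X_w.
\end{equation}

Identify the part of $R$ at an ordinary site $i$ with $A=\Q[t^{\pm1}]$, via $t^k=e(i-\ve+kp)$. Moves between ordinary sites are then induced by the identity of $A$. Put
\[
z=t+t^{-1},\qquad s=t-t^{-1},\qquad \si_Lf=-f(t^{-1}),\qquad\si_Rf=-t^{-1}f(t^{-1}).
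\]
Then $\si_L\si_R$ is multiplication by $t$. The fixed space of $\si_L$ is $s\Q[z]$, and the $(\pm1)$-eigenspaces of $\si_R$ are $A^\pm=(1\mp t^{-1})\Q[z]$.

In type C, $m_*$ is induced by $\si_R$ at site $l$. In type B, $m_*-1$ is induced by $\si_L$ at site $1$. Let $\si$ be the other involution in each case. The part of $R$ at the extra site is the fixed space of $\si$; moving a particle there applies $1+\si$, and moving it back is the inclusion.

Put $P=A^{\otimes N}=\Q[t_1^{\pm1},\ldots,t_N^{\pm1}]$, with corresponding elements $z_i,s_i$. Each graded component of $K$ has the form $EP$, where the projection $E$ antisymmetrises the variables at each site, and averages those at the extra site over $\si$. If an ideal $\fc$ of $P$ is stable under permuting and inverting variables, then the spaces $E\fc=\fc\cap EP$ form a subspace $K(\fc)$ that is stable under moves. This construction preserves intersections. We write $K^+,K^-,K^0$ for the quotients $K/K(\fc)$ given by
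\[
\fc_+=(z_i-z_j),\qquad\fc_-=(t_i^2-1),\qquad\fc_0=\big((t_i-1)(t_j-1):i\neq j\big).
\]
The last is only used in type B.

Let $\mathcal N$ be the smallest class of tilting modules that is closed under sums, summands and moves, and contains:
\begin{itemize}
\item each $T(x)$ with at least three particles at one site, or at least two at the extra site;
\item in type C, each $m_*T(x)$ with two particles at site $l$.
\end{itemize}
Let $I$ be the span of $\mathcal N$. The $T(x)\notin\mathcal N$ form a basis of $K/I$, which we call the \emph{tilting basis}. The next result reduces calculations in $K/I$ to the three quotients above.

\begin{prop}\label{prop:three}
An element of $K$ belongs to $I$ if it vanishes in $K^+$, in $K^-$, and (in type B) in~$K^0$.
\end{prop}

\begin{proof}
Let $\fb$ be the ideal of $P$ generated, for distinct $i,j,k$, by
\[
s_k(z_i-z_j),\qquad(t_i-1)(t_j-1)(z_i-z_j),\qquad\text{and in type C also}\quad(t_i+1)(t_j+1)(z_i-z_j).
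\]
We first show that
\begin{equation}\label{eq:b}
K(\fb)\subseteq I.
\end{equation}
The operators on $R$ that induce the moves generate a Lie algebra $\mathfrak g$, which preserves $I$. Let $i\neq j$ be ordinary sites, and $g\in\langle\si_L,\si_R\rangle$. Taking commutators shows that $\mathfrak g$ contains the operator that sends $f$ at site $i$ to $gf$ at site $j$, and kills the other sites. It also contains the transfers between the extra site and any ordinary site.

The space $Q_k=\{f\in\Lambda^kR:f\wedge\Lambda^{N-k}R\subseteq I\}$ is a $\mathfrak g$-module. By definition, $Q_3$ contains $\Lambda^3A$ at each ordinary site, and in type B, $Q_2$ contains $\Lambda^2A^+$ at the extra site. In type C, $Q_2$ contains $\Lambda^2A^\pm$ at site $l$, since $m_*$ acts on these spaces as $\pm2$, and a third particle at site $l$ also gives an element of $I$.

Since $l\geq5$, we may use $\mathfrak g$ to separate the two or three particles, apply any elements of $\langle\si_L,\si_R\rangle$ to them individually, and send them to any sites. Starting from $f\wedge zf$, with $f=1\mp t^{-1}$, we obtain all multiples of the second and third kinds of generator. The element $1\wedge z\wedge s$ gives a sum of three generators of the first kind, and these are separated by inverting variables. This proves \eqref{eq:b}.

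It remains to show that $\fb$ contains the intersection of the relevant ideals $\fc$. We may check this in the completed local ring at each complex point $(t_1,\ldots,t_N)$.

Consider type C. If all the $z_i$ agree at the point, then for any $i\neq j$, one of $(t_i\pm1)(t_j\pm1)$ is a unit, so $\fc_+\subseteq\fb$. Otherwise, for each $i$ some $z_i-z_j$ is a unit. Then $\fb$ contains $t_i+t_j$ and $1+t_it_j$, and hence $t_i^2-1$, so $\fc_-\subseteq\fb$.

In type B, let $J$ be the set of $i$ with $t_i\neq1$ at the point. If $|J|=N$, then $\fc_+\subseteq\fb$. If $0<|J|<N$, then $z_i-z_k$ is a unit for $i\in J$ and $k\notin J$, so $t_k-1\in\fb$ for all $k\notin J$. For $|J|=1$ this gives $\fc_0\subseteq\fb$. For $|J|\geq2$ we also have $s_j\in\fb$ for all $j\in J$, so $\fc_-\subseteq\fb$.

Finally, if $J=\emptyset$, then the $s_i$ are local coordinates, and
\[
\fc_+=(s_i^2-s_j^2),\qquad\fc_0=(s_is_j),\qquad\fb=\big(s_k(s_i^2-s_j^2),\ s_is_j(s_i^2-s_j^2)\big).
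\]
Call a monomial mixed if it involves at least two variables. Two mixed monomials that differ by replacing a factor $s_i^2$ by $s_j^2$ are congruent modulo $\fb$. Such replacements connect all mixed monomials with a given degree and given parities of exponents, since these are the lattice points of a simplex with some vertices removed. An element of $\fc_0\cap\fc_+$ involves only mixed monomials, and its coefficients sum to zero on each such class. So it belongs to $\fb$.
\end{proof}

We now describe the three quotients. The space $R$ is free over $\Q[z]$ on the $e(x)$ with $0<x\leq p$, and $K^+$ is its $N$th exterior power over $\Q[z]$. So $K^+$ is free on the $\chi(x)$ with $x_1\leq p$, which we record by labels and marks as before.

Put $\eta=2\up+(-1)^{N-1}z\dn$. For a diagram $\Ga$, define $v_\Ga\in K^+$ by marking the ends of its arcs as follows, and expanding:
\[
\begin{array}{c|c|c|c|c}
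\text{ray}&\text{dotted ray}&\text{cup}&\text{dotted cup}&\text{blobbed cup}\\\hline
\dn&\up&\up\dn+\dn\up&\up\up+\dn\dn&\eta\dn
\end{array}
\]
Here $\eta$ at site $0$ stands for a particle at $p$, and a mark at site $l+1$ is forgotten. If $\Ga=\Ga(x)$ is plain, the same sum defines $v_\Ga\in K$, and its highest term is $\chi(x)$.

\begin{lemma}\label{lem:calculus}
Let $\Ga$ have level at most $b$.
\begin{itemize}
\item[(i)] In $K^+$, the moves act on $v_\Ga$ as in Definition \ref{defn:moves}.
\item[(ii)] If $\Ga$ is plain, the same holds in $K$ for all moves except blob moves and twists.
\item[(iii)] In $K^-$, blob moves act as $0$ and twists act as $-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Changing one coordinate by $\pm1$ within $(0,p)$ either gives zero or preserves the order of the particles, so no signs arise. Hence a move between ordinary sites either slides a mark, creates $\up\dn+\dn\up$, or pairs two marks by the rule $\langle\up,\dn\rangle=\langle\dn,\up\rangle=1$ and $\langle\up,\up\rangle=\langle\dn,\dn\rangle=0$. In type C, $m_*$ reverses a mark at site $l$, and is zero for labels $0$ and $2$. In type B, the position $p/2$ is adjacent to both positions at site $l$, which gives the stated moves at site $l+1$.

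At the left wall, we use $e(p+1-\ve)=e(p-1+\ve)+ze(1-\ve)$. Reordering the particles in the last term gives the sign $(-1)^{N-1}$. So in $K^+$, adding a blob acts by $\up\mapsto\eta$ and $\dn\mapsto0$, and a twist acts trivially. The simplification rules now follow from the table and $\langle\eta,\dn\rangle=2$. Blobs and dots never meet, as there are at least two rays. This proves (i) and (ii). Part (iii) holds because $\si_L=-1$ on $A/(t^2-1)$.
\end{proof}

We use four kinds of \emph{operation} to build diagrams. Each is a polynomial in the moves, and so also acts on $K$.
\begin{itemize}
\item An \emph{exchange} interchanges two adjacent ordinary sites with different labels. It is a move, or half the square of a move if the labels are $2$ and $0$.
\item A \emph{cup operation} is a move with labels $(2,0)$, other than $m_{10}$.
\item The \emph{dot operation} adds a dot to an arc at site $l$. In type C it is $m_*$. In type B it requires label $2$ at site $l+1$, and is $m_{l,l+1}\circ m_{l+1,l}-1$.
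\item The \emph{blob operation} adds a blob to an arc at site $1$. In type B it is $m_*$. In type C it requires label $0$ at site $0$, and is $m_{01}\circ m_{10}$.
\end{itemize}

\begin{lemma}\label{lem:build}
Every diagram can be built from a basic diagram of the same level by these operations, together with one move $m_{10}$ if site $0$ has label $1$. The blob operation is not needed for plain diagrams.
\end{lemma}

\begin{proof}
We work backwards. An undecorated cup between ordinary sites that encloses no other cup can be shrunk by exchanges, and then comes from a cup operation. If there is no such cup, then no cups are nested. A cup at the extra site can then be shrunk, and comes from $m_{10}$ or $m_{l+1,l}$. Failing that, we can bring the first blobbed cup to site $1$, or the last dotted cup to site $l$, and remove its decoration. When no cups remain, we treat a dotted ray in the same way.
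\end{proof}

It remains to describe $K^0$ in type B. Put $A_0=(t-1)A$. This has a basis $g_0=1-t^{-1}$, $g_1=\si_Lg_0$, $g_2=\si_Rg_1,\ldots$, which is permuted by $\si_L,\si_R$ according to $\pi_L,\pi_R$. We have
\[
P/\fc_0=\Q\oplus A_0(t_1)\oplus\cdots\oplus A_0(t_N).
\]
Let $M\subseteq K^0$ be the part arising from the last $N$ summands. Let $\ol M$ be obtained by replacing $A_0$ by $A_0/(t-1)A_0\cong\Q$, on which $\si_L,\si_R$ act trivially. Put $g_w=\sum_kP_k(w)g_k$.

\begin{lemma}\label{lem:K0}
In type B, the following hold.
\begin{itemize}
\item[(i)] A component of $M$ is that of $A_0\otimes\ol M$ if the extra site has no particle, and that of $A^+\otimes\ol M$ if it has one. A move $m$ acts as $h\otimes m$, where $h=\si_L$ for a twist, $h=\frac12(1+\si_L)$ for a blob move, $h=\frac12(1+\si_R)$ for $m_{l,l+1}$, and $h=1$ otherwise.
\item[(ii)] Suppose $w\Ga_\emptyset\neq0$ has positive level. Then the image of $X_w$ in $K^0$ is $g_w\otimes\ol X_w$, where $\ol X_w$ is determined by the image of $X_w$ in $K^+$. It is zero if the level is at least $2$.
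\end{itemize}
\end{lemma}

\begin{proof}
In each summand $A_0(t_i)$, one particle carries an element of $A_0$. The others carry $A/(t-1)$, on which $\si_L=\si_R=-1$. A site with label $2$ kills the summand unless it contains the distinguished particle. Likewise, $1+\si_L$ and $1+\si_R$ kill the other particles, and a twist acts as $1+\si_L-1$. This gives (i) on the components whose labels are those of a diagram, which are the only ones we use. It also shows that $K^0$ vanishes in components with two labels $2$.

If $\Ga_\emptyset$ has level at least $2$, it follows that $X_w$ vanishes in $K^0$. Otherwise, the first diagram of positive level is basic, with a particle at $p/2$. This particle carries $g_0$, so (i) gives the formula in (ii). Now $\ol M\subseteq K/K(\mathfrak n^2)$, where $\mathfrak n=(t_1-1,\ldots,t_N-1)$, and this is a quotient of both $K^+$ and $K^0$. By Lemma \ref{lem:build}, every $v_\Ga$ of level at least $2$ vanishes in it.
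\end{proof}

\subsection{Indecomposable modules}\label{sect:indec}

We need two more operators. On components with two particles at site $1$, let $\omega_L$ be the twist in type B, and $m_{01}\circ m_{10}-1$ in type C, where we require site $0$ to be empty. In type B, on components with two particles at site $l$ and none at site $l+1$, put $\omega_R=m_{l+1,l}\circ m_{l,l+1}-1$. Each acts on its two particles as $1+\si'\otimes1+1\otimes\si'$, where $\si'$ is $\si_L$ or $\si_R$ as appropriate. The next lemma is an analogue of the star operations in \cite{Je}.

\begin{lemma}\label{lem:split}
Exchanges, the dot operation, $\omega_L$ and $\omega_R$ take tilting modules to tilting modules. They induce bijections between the tilting bases of the relevant components of $K/I$.
\end{lemma}

\begin{proof}
An exchange takes a tilting character to an integral character whose double is tilting, and which is therefore tilting itself. For the first assertion, it remains to consider the operators $m'\circ m-1$, where $m,m'$ are opposite moves at the extra site. We must show that $T(x)$ is a summand of $m'mT(x)$.

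For a module $X$ in the given component, take the partial trace over $V$ of the projection of $X\otimes V$ onto $mX$. This is a natural endomorphism of $X$ that factors through $mX\otimes V$. On the Weyl module indexed by $x$, lifting to $\Z_p$ and taking traces shows that it is the reduction of
\[
q=\dim m\chi(x)/\dim\chi(x).
\]
If $q$ is a $p$-adic unit, then the endomorphism of $T(x)$ is not nilpotent, and so is invertible, as required.

Now $\dim\chi(x)$ is proportional to $\prod_ix_i\prod_{i<j}(x_i^2-x_j^2)$. Up to sign, particles at the extra site are congruent to $0$ modulo $p$, and those at the adjacent site to $-1$. Let $\alpha,\beta$ be the two particles at these sites. In each case below, $u$ is a rational function whose numerator and denominator are units at the given arguments. If $\alpha\equiv\beta\equiv-1$, then
\[
q=\frac{(\alpha+1)u(\alpha,\beta)-(\beta+1)u(\beta,\alpha)}{\alpha-\beta}\equiv u(\alpha,\beta).
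\]
If $\alpha\equiv0$ and $\beta\equiv-1$, then
\[
q=\frac{(1+\beta+\alpha)u(\alpha,\beta)-(1+\beta-\alpha)u(-\alpha,\beta)}{\alpha}\equiv2u(\alpha,\beta).
\]
This proves the first assertion.

Mutually inverse non-negative integer matrices are permutation matrices, so it now suffices to find inverses of the same kind modulo $I$. Opposite exchanges are mutually inverse, except for a term that passes through a component with three particles at one site. The operators $\omega_L,\omega_R$ have eigenvalues $3,1,-1$. The eigenspace for $3$ comes from the exterior square of the fixed space of $\si'$, and lies in $I$ by \eqref{eq:b}. So these are involutions modulo $I$.

The dot operation is an involution in type C. In type B, with $f\in A$ at site $l$ and $g\in A^+$ at the extra site, it is
\[
f\otimes g\mapsto f\otimes g-g\otimes(1+\si_R)f.
\]
This is $1$ for $f\in A^-$, and by \eqref{eq:b} it is $-1$ modulo $I$ for $f\in A^+$.
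\end{proof}

In type C, the next result overlaps with \cite{LT}.

\begin{prop}\label{prop:plain}
If $\Ga=\Ga(x)$ has level at most $b$, then $v_\Ga=T(x)$ in $K$.
\end{prop}

\begin{proof}
Basic diagrams with the same level and the same label at the extra site differ by exchanges, and $\Ga_\emptyset$ is basic of the least possible level. In type C, dotting the last ray and joining it to its neighbour raises the level of a basic diagram. In type B, with a ray at site $l$, the move $m_{l,l+1}$ raises the level, and $m_{l+1,l}$ changes the extra label from $2$ back to $1$. So if $\Ga$ is basic, then $v_\Ga$ is tilting. Being a single Weyl character, it is indecomposable.

We now apply Lemma \ref{lem:build}. Exchanges and dot operations act bijectively on the relevant $\chi(x)$ with $x_1<p$. Since they and their inverses preserve tilting modules, they preserve indecomposability in the span of these characters. A cup operation removes one coincidence between particles, or between a particle and the wall at $p/2$, and creates no others. On Weyl characters it therefore agrees with translation off that wall, so Proposition \ref{prop:known}(iii) applies. Finally, the highest term of $v_\Ga$ is $\chi(x)$.
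\end{proof}

We call the modules in Proposition \ref{prop:plain} \emph{plain}. To show that they survive in $K/I$, we restrict to $\mathrm{SL}_2$, adapting a method familiar from fusion rings (cf.~\cite{GM}).

Let $j\leq b$ be a level that occurs, and put $a=N-j$. A basic diagram of level $j$ with no particle at the extra site occupies $a$ ordinary sites, so $j\leq a\leq l$. Choose a homomorphism $\mathrm{SL}_2\to G$ for which $V$ is a sum of simple modules of dimensions $2a,2j$ in type C, and $2a+1,2j-1,1$ in type B. (If $j=0$, keep only the first summand.) Let $d_j:K\to\mathbb R$ be the ring homomorphism that evaluates the restricted character at $e^{\pi i/p}$.

\begin{prop}\label{prop:d}\leavevmode
\begin{itemize}
\item[(i)] The map $d_j$ is non-negative on tilting modules. The tilting modules on which it vanishes are closed under sums, summands and moves.
\item[(ii)] It factors through $K^+$, and vanishes on $I$ and on each $v_\Ga$ of level greater than $j$.
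\item[(iii)] The map $d_b$ is positive on every plain module.
\end{itemize}
\end{prop}

\begin{proof}
Since $N<p$, the modules $\Lambda^kV$ with $k\leq N$ are summands of tensor powers of $V$, and hence so is every $T(x)$. The restriction of $V$ is tilting, so (i) follows from Proposition \ref{prop:known}(iv).

Put $\phi_k=(2k-1)\pi/p$ in type C, and $\phi_k=2k\pi/p$ in type B. By the limiting form of Weyl's formula, $d_j(\chi(x))$ is a fixed non-zero multiple of a determinant with rows indexed by the particles. It has $a$ columns $\sin(x_i\phi_k)$, for $1\leq k\leq a$. It also has $j$ columns $x_i\cos(x_i\phi_k)$, where $1\leq k\leq j$ in type C and $0\leq k<j$ in type B.

Each column function satisfies $f(x+p)+f(x-p)=\mp2f(x)$, with the sign depending only on the type. So $d_j$ factors through $K^+$. The generators of $\mathcal N$ vanish in $K^+$, so $d_j(I)=0$ by (i). In the sine columns, particles at the same site have proportional rows, and those at the extra site have zero rows. So $d_j$ vanishes on components with more than $j$ labels $2$. Together with (i) and Lemma \ref{lem:build}, this proves (ii).

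For (iii), take $j=b$. Consider the basic diagram with no particle at the extra site, whose ordinary labels are $b$ twos, then $a-b$ ones, then zeros. We read these from the left in type B, and from the right in type C. Combining the two rows at each label $2$ makes the determinant block triangular. Up to non-zero factors, the blocks have entries $\sin((i-\frac12)\phi_k)$ and $\cos((i-\frac12)\phi_k)$, with $i=1,2,\ldots$. Both reduce to Vandermonde determinants in the distinct numbers $\cos\phi_k$, so $d_b$ is positive on this basic diagram.

From any plain diagram we can reach a multiple of this one, as a summand, by moves: remove the dots, close the cups, raise the level as in Proposition \ref{prop:plain}, and apply exchanges. So (iii) follows from (i).
\end{proof}

Thus the plain modules belong to the tilting basis. Let $W\subseteq K/I$ be the span of the other basis elements.

\begin{lemma}\label{lem:W}
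The space $W$ is preserved by exchanges, cup operations and dot operations, and by $m_{l,l+1}$ on components with labels $(2,1)$ at $(l,l+1)$. The image of the blob operation is contained in $W$.
\end{lemma}

\begin{proof}
Exchanges and dot operations act bijectively on both the tilting basis and the plain modules. A cup operation takes an indecomposable module $T$ to an indecomposable module, and the opposite move then gives $2T$. If the intermediate module is a plain $v_\Ga$, it follows that the opposite move followed by the cup operation doubles $v_\Ga$. So $\Ga$ contains the cup in question, and $T$ is plain.

In the remaining case, suppose $m_{l,l+1}T$ has a plain summand. Applying $m_{l+1,l}$ shows that $T+\omega_RT$ does too. Since $\omega_R$ permutes the tilting basis and fixes each plain module, $T$ is plain.

Finally, the blob operation applies $1+\si_L$ at site $1$, so its values have no Weyl factor with the mark $\dn=t^0$ there. But every plain module with an arc at site $1$ has such a factor, since that arc is undotted.
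\end{proof}

\begin{lemma}\label{lem:Tk}
Suppose we are in type B, and that level $1\leq b$ occurs. Let $\Ga_1$ be the basic diagram with label $2$ at site $1$, and rays at $2,\ldots,N-1$ and $l+1$. There are elements $T_k\in K$, with $T_0=v_{\Ga_1}$ and $T_k+I\in W$ for $k\geq1$, whose images in $K^+,K^-,K^0$ are
\[
v_{\Ga_1},\qquad\tfrac12g_k(-1)\,v_{\Ga_1},\qquad g_k\otimes\ol v_{\Ga_1}.
\]
\end{lemma}

\begin{proof}
Conjugating by exchanges, we may let $\omega_R$ act on the component of $\Ga_1$. Define $T_1,T_2,\ldots$ by applying $\omega_L$ and $\omega_R$ alternately to $T_0$. On the three quotients, $\omega_L$ acts as $1,-1,\si_L\otimes1$, and $\omega_R$ acts as $1,1,\si_R\otimes1$. This gives the stated images. By Lemma \ref{lem:split}, each $T_k+I$ belongs to the tilting basis.

We claim that these basis elements are distinct. The copy of $\mathrm{SL}_2$ defining $d_1$ has two trivial summands in $V$, and so commutes with a torus $\mathrm{SO}_2$. Grading by this torus refines $d_1$ to a map $d^y$ whose values are Laurent polynomials. These have non-negative coefficients on tilting modules, so $d^y(I)=0$. Up to a fixed factor, $d^y$ is the determinant with the $N-1$ sine columns and the column $e(x_i)$. The sine columns kill $A_0$, so $d^y$ factors through $K^0$. Hence $d^y(T_k)$ is a fixed non-zero multiple of the element of $R$ given by $g_k$ at site $1$. This proves the claim.

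For $k\geq1$ it follows that $\omega_RT_k\equiv T_{\pi_R(k)}\not\equiv T_k\pmod I$. Since $\omega_R$ fixes plain modules, $T_k+I\in W$.
\end{proof}

\subsection{Dimensions}\label{sect:dim}

\begin{prop}\label{prop:word}
For any word $w$, the multiplicity of $T(x(\lam))$ as a summand of $X_w$ is $\theta(w)c(w)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:d}, $T(x(\lam))$ belongs to the tilting basis, so we may work modulo $I$.

Suppose first that $w\Ga_\emptyset=0$. Then for some prefix $w'$ of $w$, the image of $X_{w'}$ in $K^+$ is a (possibly empty) combination of diagrams of level $b+1$. So $d_b(X_{w'})=0$, and hence $d_b(X_w)=0$. Thus $X_w$ has no plain summand.

Now write $w\Ga_\emptyset=\sum c_\Ga\Ga\neq0$. We may assume the labels are those of $\Ga_\lam$, since otherwise both sides vanish. If $w$ has no blob moves or twists, then $X_w=\sum c_\Ga v_\Ga$ in $K$ and $\theta(w)=1$, so we are done by Proposition \ref{prop:plain}.

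So suppose $w$ has such a move, in which case the level is positive. By Lemma \ref{lem:calculus}, the images of $X_w$ in $K^+$ and $K^-$ are $\sum c_\Ga v_\Ga$ and $\kappa(w)\sum c_\Ga v_\Ga$. The latter is read as zero if the diagrams have blobs.

\medskip\noindent
{\bf Case 1.} Suppose we are in type C, or that the level is at least $2$. Then $\theta=\theta(w)=\frac12(1+\kappa(w))$.

Build each $\Ga$ from a basic diagram $\Ga_0$ as in Lemma \ref{lem:build}. Using exchanges, we may assume that $\Ga_0$ has label $2$ at site $1$. In type B, $X_w$ vanishes in $K^0$ by Lemma \ref{lem:K0}, and so does everything built from $v_{\Ga_0}$, as $\Ga_0$ has at least two labels $2$.

If $\Ga$ has a blob, let $v_\Ga'\in K$ be the result of applying the building operations to $v_{\Ga_0}$. Its images in $K^+,K^-$ are $v_\Ga,0$, and $v'_\Ga+I\in W$ by Lemma \ref{lem:W}. Proposition \ref{prop:three} gives $X_w\equiv\sum c_\Ga v_\Ga'\pmod I$. So the multiplicity is zero, as is $c(w)$.

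If $\Ga$ is plain, note that $\omega_Lv_{\Ga_0}$ is the Weyl character obtained by replacing the particle $p-1+\ve$ by $p+1-\ve$. It is tilting by Lemma \ref{lem:split}, so it is indecomposable, and it is not plain. Let $v'_\Ga$ be the result of applying the building operations to it. Then $v_\Ga'+I\in W$, and the images of $v_\Ga'$ in $K^+,K^-$ are $v_\Ga,-v_\Ga$. Proposition \ref{prop:three} gives
\[
X_w\equiv\sum c_\Ga\big(\theta v_\Ga+(1-\theta)v_\Ga'\big)\pmod I,
\]
as required.

\medskip\noindent
{\bf Case 2.} Suppose we are in type B, and that the level is $1$. The diagrams then have a single cup or label $2$, and there are three possibilities.
\begin{itemize}
\item[(a)] It involves only ordinary sites and has no blob. Then site $l+1$ carries a ray, so there are no dots, and only one diagram occurs.
\item[(b)] It is a blobbed cup. Again only one diagram occurs. No twist or move $m_{l,l+1}$ can follow the last blob move, so $\si_Lg_w=g_w$.
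\item[(c)] It involves site $l+1$. We were in situation (a) or (b) at the time of a blob move or twist, and we last entered (c) by the move $m_{l,l+1}$. So the last ray occurs dotted and undotted with equal coefficients, and $\si_Rg_w=g_w$.
\end{itemize}
In each situation, $w\Ga_\emptyset=\gamma\,O\Ga_1$ for a scalar $\gamma$ and a composite $O$ of exchanges and cup operations, together with one blob operation in (b), or one move $m_{l,l+1}$ with labels $(2,1)$ in (c). We claim that
\[
X_w\equiv\gamma\sum_kP_k(w)\,OT_k\pmod I.
\]
Indeed, by Lemma \ref{lem:Tk} the images agree in $K^+$ because $\sum_k P_k(w)=1$. They agree in $K^-$ because $\kappa(w)=\frac12g_w(-1)$. They agree in $K^0$ by Lemma \ref{lem:K0} and the invariance of $g_w$ just noted. So the claim follows from Proposition \ref{prop:three}.

By Lemmas \ref{lem:W} and \ref{lem:Tk}, the terms with $k\geq1$ lie in $W$, as does the term with $k=0$ in (b). In (a) and (c) we have $\gamma\,OT_0=\sum c_\Ga v_\Ga$. So the multiplicity is $P_0(w)c(w)$. If $b=1$, then $P_0(w)=\theta(w)$, and if $b\geq2$, then $c(w)=0$.
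\end{proof}

Combining this with Equation \eqref{eq:sum}, Lemma \ref{lem:type} and Proposition \ref{prop:SW}, we obtain our main result.

\begin{thm}\label{thm:main}
Let $p\geq11$ and $\delta\in\F_p$, and suppose $(\delta,\lam)$ has type B or C. Then for every $n$ for which $L_n^\delta(\lam)$ is defined,
\[
\dim L_n^\delta(\lam)=\sum_{|w|=n}\theta(w)\,c(w),
\]
where the numbers $\theta(w)$ and $c(w)$ are defined in Section \ref{sect:diagrams}. The hypothesis holds for every $\delta\in\F_p$ if $p\geq2(\lam_1+\lam_1')+7$, and hence for every partition of $r$ if $p\geq2r+9$. \qed
\end{thm}

\begin{eg}
Let $\delta=1$ and $\lam=(2)$, and use type C with $N=l$. Then $\Ga_\emptyset$ consists of $l$ rays, and $\Ga_\lam$ consists of $l-2$ rays followed by the labels $0,2$. Four words of length $4$ contribute. One applies $m_*$ three times and then joins the last two rays. Another reaches $\Ga_\lam$ in two moves, and then slides a ray and slides it back. The other two join the last two rays in either direction, and then create and close a loop. So $\dim L_4^1((2))=1+1+2+2=6$.
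\end{eg}

\begin{rem}
Together with the discussion of $\delta\notin\F_p$ in Section \ref{sect:prelim}, the theorem covers all irreducible representations of $\B_n^\tau$ with apex at most $(p-9)/2$. It does not cover all partitions. A formula that did would include, for $r=n$, the dimensions of all modular irreducible representations of the symmetric groups.
\end{rem}

\subsection{Applications}\label{sect:app}

Since the set of diagrams does not depend on $n$, Theorem \ref{thm:main} also describes how the dimensions behave as $n$ increases. We put $L_n^\delta(\lam)=0$ when this module is not defined, and asymptotic statements refer to $n\equiv r\pmod2$.

\begin{cor}
Suppose $(\delta,\lam)$ has type C, or has type B with $b\neq1$. Then the sequence $\dim L_n^\delta(\lam)$ satisfies a linear recurrence with constant coefficients.
\end{cor}

\begin{proof}
Both $\sum_{|w|=n}c(w)$ and $\sum_{|w|=n}\kappa(w)c(w)$ are entries of the $n$th power of a finite matrix. Restricting to one parity of $n$ preserves the existence of a recurrence.
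\end{proof}

\begin{thm}\label{thm:growth}
If $(\delta,\lam)$ has type C, then
\[
\dim L_n^\delta(\lam)=\Theta(\xi^n),\qquad\text{where}\qquad\xi=\frac{\sin(2(N-b)\pi/p)+\sin(2b\pi/p)}{\sin(\pi/p)}.
\]
\end{thm}

\begin{proof}
We have $\xi=d_b(V)$, so Proposition \ref{prop:d} gives $d_b(T(x(\lam)))\dim L_n^\delta(\lam)\leq\xi^n$, with the first factor positive.

For the lower bound, let $a_n(\Ga)$ be the coefficient of $\Ga$ in $\sum_{|w|=n}w\Ga_\emptyset$. Then $\xi^n=\sum_\Ga a_n(\Ga)d_b(v_\Ga)$. There are finitely many diagrams, so some $a_n(\Ga)$ is at least a fixed positive multiple of $\xi^n$.

For each $\Ga$, choose a word that takes it to a positive multiple of $\Ga_\lam$: remove the dots and close the cups, raise the level to $b$, and apply Lemma \ref{lem:build}. If $b\geq1$, we may include a blob move by taking a label $2$ to site $1$ and applying $m_{10}$ and $m_{01}$. Every contributing walk that ends with this word has weight at least $\frac12$. The word can be lengthened by any even amount, by dotting a ray repeatedly. The lower bound now follows from Theorem \ref{thm:main}.
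\end{proof}

Finally, we consider the Brauer monoid itself. The lower bounds obtained from Temperley--Lieb modules in \cite{KST} grow no faster than $2^n$.

\begin{cor}
Let $p\geq11$ and $2\leq r\leq(p-5)/2$. For each partition $\lam$ of $r$, the corresponding irreducible representation of $\B_n$ has dimension
\[
\Theta\left(\left(\frac{\sin((4b+1)\pi/2p)}{\sin(\pi/2p)}\right)^{n}\right),
\]
where $b$ is the level of $\Ga_\lam$ in type C. The least dimension of an irreducible representation with apex $r$ is
\[
\Theta\big((1+2\cos(\pi/p)+2\cos(2\pi/p))^n\big).
\]
\end{cor}

\begin{proof}
The pair $(1,\lam)$ has type C with $N=l$, so the first formula follows from Theorem \ref{thm:growth}. Since $2b\leq l-2$, the base increases with $b$. The only diagrams of level $0$ are those of $\emptyset$ and $(1)$, while the diagram of $(1^r)$ has level $1$.
\end{proof}

\end{document}
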